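# Gravity-induced phases of spin-1 particles to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maxwell–de Rham and Proca equations in a weak, time-dependent gravitational field are solved to any order $N$ in the field strength $\epsilon$ by a phase operator acting on a free wave. For wave number $k$ and propagation time $T$ we prove a relative error of at most order $k(\epsilon\ln T)^{N+1}$, whereas the Born series of the same order errs by $(k\epsilon)^{N+1}$. No thin lens or paraxial approximation is made, and the bound holds through caustics. For a smooth isolated lens it yields a proof of the diffraction integral together with its complete first correction, spin included.

## 1. Introduction

Wave-optical lensing and particle interferometry both probe phases that a weak gravitational field builds up over many wavelengths. These phases need not be small. For visible light grazing the Sun the field strength is $\epsilon\sim10^{-6}$, while the wave number in units of the solar radius is $k\sim10^{16}$. An expansion in $\epsilon$ should therefore remain accurate when $k\epsilon$ is large, and also where rays cross.

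We consider the equation

$$\nabla_\alpha\nabla^\alpha A_\mu-\kappa R_{\mu\alpha}A^\alpha+m^2A_\mu=0 \tag{1}$$

in the metric $g_{\mu\nu}=\eta_{\mu\nu}+\epsilon\gamma_{\mu\nu}$, with signature $-2$, $\hbar=c=1$ and $[\nabla_\alpha,\nabla_\mu]A^\alpha=R_{\mu\alpha}A^\alpha$. For $\kappa=1$ it is the Maxwell–de Rham equation ($m=0$) or the Proca equation. The value $\kappa=0$ gives their minimally coupled forms.

Building on [2], Papini, Scarpetta, Feoli and Lambiase [1] wrote first-order solutions as $A=e^{-i\xi}a$, where $a$ is a free wave and $\xi$ consists of line integrals of the metric. Their formula does not admit the mass and the Ricci term together, and it carries no error estimate. Its verification also differentiates the integrals as functions of their end point alone, although the Stokes formula of [1] shows that they depend on the path when there is curvature. Even at first order, a path must be specified and a proof supplied.

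Lensing is usually computed from the diffraction integral [3], and much has been done to go beyond it. Corrections due to the thickness of the lens were studied in [4]. The second post-Minkowskian phase of a point mass was included in [5]. The three-dimensional Born series has been carried to order $G^2$ [6] and reorganized around the Newtonian wave [7]. First corrections in $1/k$ were found in [8], and the proper-time method solves the linearized point lens exactly [9]. These works treat scalar waves, mostly on static lenses, and assess the neglected terms by power counting or on examples. For electromagnetic waves there are high-frequency expansions along rays [10].

In this paper we construct the phase operator to all orders and bound the remainder. The bound is linear in the frequency at every order, uniform in the mass, and only logarithmic in the distance, in spite of the long range of gravity. We know of no earlier estimate of this kind.

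The tools are borrowed. We use the expansion of Magnus [11]. That its commutators become Poisson brackets, and so produce no extra powers of $1/\hbar$, is known at the level of formal series from the exponential form of the $S$-matrix [12]. Related cancellations and error estimates appear in numerical analysis and control theory [13]. Positive and negative frequencies are separated by the Riccati method as developed by Gérard, Oulghazi and Wrochna [14].

Section 2 states the solution and its error, and Section 3 treats gauge invariance. Section 4 extends the result to an isolated lens and derives its optics. Section 5 contains the conclusions. The estimates are proved in the appendices.

## 2. Solution of the spin-1 wave equation

The unit of length is the scale on which the field varies. We write $\langle y\rangle=(1+|y|^2)^{1/2}$ and

$$\mathbf p=-i\nabla,\qquad E=(\mathbf p^2+m^2)^{1/2},\qquad \Lambda=\langle E\rangle,\qquad \|A\|_s=\|\Lambda^sEA\|_{L^2(\mathbb R^3)} .$$

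Thus $\|\cdot\|_0$ is the energy norm. The field $\gamma_{\mu\nu}$ is real and smooth. It may depend smoothly on $\epsilon$, so that nonlinear terms of the metric are included. We assume, for all $j$ and all space-time derivatives $\partial^\alpha$,

$$|\partial_\epsilon^j\partial^\alpha\gamma_{\mu\nu}|\le C_{j\alpha}\,\rho^{-1-|\alpha|}. \tag{2}$$

In this section $\rho=(1+t^2+\mathbf x^2)^{1/2}$. A permanent lens, for which $\rho=\langle\mathbf x\rangle$, is reduced to this case in Section 4. No field equation or coordinate condition is imposed on $\gamma_{\mu\nu}$.

After division by $g^{00}$, equation (1) reads

$$(i\partial_t)^2A=E^2A+\mathcal B\,i\partial_tA+\mathcal CA, \tag{3}$$

where $\mathcal B$ and $\mathcal C$ are spatial differential operators of orders one and two that vanish at $\epsilon=0$. We split the field according to

$$A=A_++A_-,\qquad i\partial_tA=\Omega_+A_++\Omega_-A_- , \tag{4}$$

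with operators $\Omega_\pm(t)=\pm E+O(\epsilon)$. Differentiation of (4) shows that (3) is exactly equivalent to

$$\begin{aligned}i\partial_tA_\pm&=\Omega_\pm A_\pm\pm(\Omega_+-\Omega_-)^{-1}(W_+A_++W_-A_-),\\ W_\pm&=E^2+\mathcal B\Omega_\pm+\mathcal C-\Omega_\pm^2-i\dot\Omega_\pm .\end{aligned} \tag{5}$$

In Appendix A we choose $\Omega_\pm$ so that the $W_\pm$ are smoothing. These terms describe reflection, and we retain them. The leading symbols of $\Omega_\pm$ are the two roots $\omega_\pm$ of $g^{\mu\nu}P_\mu P_\nu=m^2$, where $P_\mu=(\omega,-\mathbf p)$.

For the pair $\mathsf A=(A_+,A_-)$, write (5) as $i\partial_t\mathsf A=(\mathsf E+V)\mathsf A$ with $\mathsf E=\mathrm{diag}(E,-E)$. Free waves are $\mathsf a(t)=e^{-i\mathsf Et}\mathsf a(0)$. Let $H_n(t)$ be the coefficient of $\epsilon^n$ in the Taylor expansion of $H(t)=e^{i\mathsf Et}V(t)e^{-i\mathsf Et}$. The phases $\xi_n(t)$ are defined recursively by $\xi_n(t_0)=0$ and

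$$\dot\xi_n=H_n-\sum_{j=1}^{n-1}\frac{(-i)^j}{(j+1)!}\sum_{n_0+\dots+n_j=n}[\xi_{n_1},[\dots[\xi_{n_j},\dot\xi_{n_0}]\dots]], \tag{6}$$

where all $n_i\ge1$. The solution of order $N$ is

$$\mathsf A^{(N)}(t)=e^{-i\mathsf Et}\,e^{-i\xi(t)}\,\mathsf a(0),\qquad \xi=\sum_{n=1}^N\epsilon^n\xi_n . \tag{7}$$

It takes the form used in [1] when $\xi$ is replaced by $e^{-i\mathsf Et}\xi e^{i\mathsf Et}$ and applied to $\mathsf a(t)$.

Our main result, proved in Appendices A and B, is the following. *Fix $N\ge1$ and $s\ge0$, and put $L=\ln(3+T)$. There are constants $\epsilon_0>0$ and $C$, depending only on $N$, $s$ and the constants in (2), with this property. If $|t_0|,|t|\le T$ and $\epsilon L\le\epsilon_0$, then for every $m\ge0$ the exact solution with $\mathsf A(t_0)=\mathsf a(t_0)$ obeys*

$$\|\mathsf A(t)-\mathsf A^{(N)}(t)\|_s\le C\,(\epsilon L)^{N+1}\,\|\mathsf a(0)\|_{s+1}. \tag{8}$$

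Only one derivative is lost, however large $N$ is. For energies up to $k\ge1$ the relative error is thus $O(k(\epsilon L)^{N+1})$. If $k$ and $T$ are bounded by any powers of $1/\epsilon$, finitely many phases determine the wave to any prescribed power of $\epsilon$. Long waves, arbitrary directions and caustics are all covered.

The phases can be calculated without finding geodesics. Put $p^\alpha=(E,\mathbf p)$ and $\omega_+=E+\epsilon\omega_1+\epsilon^2\omega_2+\dots$, so that $\omega_1=\gamma_{\alpha\beta}p^\alpha p^\beta/2E$. All integrals below run along the straight line $y^\nu(t')=(t',\mathbf x+t'\mathbf p/E)$ from $t_0$ to $t$. For $E\ge1$, the Weyl symbol of the positive-frequency block of $\xi_1$ is (Appendix B)

$$\begin{aligned}(\xi_1)_\mu{}^\sigma={}&\tfrac12\delta_\mu^\sigma\int\gamma_{\alpha\nu}p^\alpha dy^\nu+i\int\Gamma^\sigma_{\mu\nu}dy^\nu\\&+\frac{i\delta_\mu^\sigma}{2E}\left\{\Big[\gamma^{0\alpha}p_\alpha-\tfrac12E\gamma^\alpha_\alpha\Big]_{t_0}^t-\int\partial_0\omega_1\,dt'\right\}+O(L/E).\end{aligned} \tag{9}$$

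Here $\gamma_{\mu\nu}$ is taken at $\epsilon=0$ and $\Gamma^\sigma_{\mu\nu}$ is its linearized connection. The first line contains the phase and spin integrals of [1], with the path now fixed by the momentum and the operator ordering fixed by Weyl's rule. The second line changes the amplitude.

With $h_n(t')=\omega_n(y(t'),\mathbf p)$ and $\{f,g\}=\partial_{\mathbf p}f\cdot\partial_{\mathbf x}g-\partial_{\mathbf x}f\cdot\partial_{\mathbf p}g$, the next phase is

$$\xi_2=\int_{t_0}^th_2\,dt'+\frac12\int_{t_0}^tdt_1\int_{t_0}^{t_1}dt_2\,\{h_1(t_2),h_1(t_1)\}+O(L^2). \tag{10}$$

The terms shown grow linearly with $E$, while the remainder is bounded in $E$. The leading symbol of each $\xi_n$ follows from (6) by replacing $i[\ ,\ ]$ with $\{\ ,\ \}$.

## 3. Gauge invariance

On smooth data, $e^{-i\xi}$ agrees with its exponential series up to $O(\epsilon^{N+1})$. By (8), $\sum\epsilon^n\xi_n$ is therefore $i$ times the formal logarithm of the Taylor series of the exact map $e^{i\mathsf Et_0}\mathsf A(t_0)\mapsto e^{i\mathsf Et}\mathsf A(t)$. This map determines the phases uniquely.

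Consider a change of coordinates $x\to x+\epsilon\zeta(x;\epsilon)$, with $\zeta$ smooth and compactly supported strictly between the times $t_0$ and $t$. It maps solutions to solutions and leaves their Cauchy data at both times unchanged. It also leaves $\Omega_\pm$ unchanged there, if the same cutoffs are used for both metrics in Appendix A. Hence *every $\xi_n(t)$ is invariant*. The transformation need not be linearized or harmonic.

A change of coordinates that does not return to the identity provides a test of (8). Inside a large ball let $ds^2=(1+\epsilon\beta(t))dt^2-d\mathbf x^2$, where $\beta\ge0$ is a pulse between $t_0$ and $t$. A wave that stays in the ball is simply translated in time by

$$\Delta=\int\big(\sqrt{1+\epsilon\beta}-1\big)dt' .$$

By uniqueness, (7) replaces $\Delta$ with its Taylor polynomial of degree $N$. No Taylor coefficient of positive degree vanishes, so the error is of order $k\epsilon^{N+1}$. The powers of $k$ and $\epsilon$ in (8) are thus attained. The Born series instead truncates $e^{-iE\Delta}$, with an error of order $(k\epsilon)^{N+1}$.

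We turn to the electromagnetic gauge. For $\kappa=1$ the divergence of (1) is $(\nabla_\alpha\nabla^\alpha+m^2)\nabla_\mu A^\mu=0$. The condition $\nabla_\mu A^\mu=0$ is then a restriction on the Cauchy data only, and (8) applies to all data. Through (4), the estimate controls $\partial_tA$ as well as the spatial derivatives of $A$. It therefore gives the gauge-invariant tensor $F_{\mu\nu}$ with the same accuracy.

## 4. Optics

### 4.1 Lensing

Let (2) now hold with $\rho=\langle\mathbf x\rangle$. This includes the field of a smooth stationary body, rotating or not, with its full $1/r$ tail.

Let $a$ be a packet of positive frequency which at $t=0$ is concentrated in $|\mathbf x|\le R_0$, $k/2\le|\mathbf p|\le2k$, with $k\ge1$ and $R_0$, $m/k$ bounded. A precise definition is given in Appendix C. Long before and after $t=0$ the packet is far from the lens. We therefore build the phases from

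$$\tilde\gamma_{\mu\nu}=\theta\!\left(\frac{\langle\mathbf x\rangle}{\delta\langle t\rangle}\right)\gamma_{\mu\nu}, \tag{11}$$

where $\theta$ is a smooth step, zero below $1/2$ and one above $1$, and $\delta$ is a small constant. This field satisfies the hypothesis of Section 2. It equals $\gamma_{\mu\nu}$ near every straight ray of the packet, so (9) and (10) are unaffected there.

Let $A$ be the exact solution *in the true metric* with data $A=a$, $i\partial_tA=\Omega_+a$ at $t_0$. We show in Appendix C that, for any fixed $\tau$ and $l$, for small $\epsilon$ and for $T\le\tau/\epsilon$,

$$\|A(t)-A^{(N)}(t)\|_s\le C\left[k(\epsilon L)^{N+1}+k^{-l}\right]\|a\|_s . \tag{12}$$

The focal length of the lens is of order $1/\epsilon$, so this range contains caustics and multiple images.

As an example, take photons in a static metric $ds^2=g_{00}(dt^2-n^2d\mathbf x^2)$ with $n=1+\epsilon n_1+\epsilon^2n_2+\dots$. Then $\omega_1=-|\mathbf p|n_1$ and $\omega_2=|\mathbf p|(n_1^2-n_2)$. With a dot for the derivative along the line,

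$$\frac{\{h_1(t_2),h_1(t_1)\}}{|\mathbf p|}=n_1(t_2)\dot n_1(t_1)-\dot n_1(t_2)n_1(t_1)-(t_1-t_2)\nabla_\perp n_1(t_1)\cdot\nabla_\perp n_1(t_2).$$

Introduce the deflections accumulated before and after the time $t'$,

$$\boldsymbol\alpha_-(t')=\int_{t_0}^{t'}\nabla_\perp n_1\,dt'',\qquad \boldsymbol\alpha_+(t')=\int_{t'}^{t}\nabla_\perp n_1\,dt''.$$

The leading symbols are then $\xi_1=-|\mathbf p|\int n_1dt'$ and

$$\xi_2=-|\mathbf p|\int_{t_0}^t\left[n_2+\tfrac12\boldsymbol\alpha_-\cdot\boldsymbol\alpha_+-\tfrac12\big(n_1(t_0)+n_1(t)\big)n_1\right]dt'. \tag{13}$$

No symmetry of the lens has been used.

Outside a spherical star, $\epsilon=GM$, $n_1=2/r$ and $n_2=7/(4r^2)$. For distant end points and impact parameter $b$, the first phase gives Einstein's angle $4GM/b$. We also have $|\boldsymbol\alpha_\mp|=(2/b)(1\pm z/r)$, where $z$ is measured from closest approach, so that $\boldsymbol\alpha_-\cdot\boldsymbol\alpha_+=4/r^2$. Equation (13) gives

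$$\epsilon^2\xi_2=-\frac{15\pi}{4}\frac{|\mathbf p|(GM)^2}{b},$$

in agreement with the phase obtained from scattering amplitudes in [5].

### 4.2 Wave effects in gravitational lensing

Diffraction is most pronounced when $w=k\epsilon$ is of order one. Let $m=0$, keep $w$ in a compact subset of $(0,\infty)$ and let $T\le\tau/\epsilon$. Take $a_\mu(0)=e^{ikz}f_\mu(\mathbf x)$, with $f$ supported in $|\mathbf x|\le R_0$ and with all its derivatives bounded uniformly in $k$. A source at a distance $D_S$ of order $1/\epsilon$ is allowed, since its Fresnel factor can be included in $f$.

At $\mathbf p=k\hat{\mathbf z}$, denote the leading symbols of $\xi_1$ and $\xi_2$ by $k\psi_1(\mathbf x)$ and $k\psi_2(\mathbf x)$. Let $\mathbf d(\mathbf x)$ be the $\mathbf p$-gradient of the first term of (9), and let $\mathsf M(\mathbf x)$ be the matrix formed by the other terms shown there. Appendix C gives

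$$A(t)=e^{-iEt}\left[e^{ikz-iw\psi_1}(f+\epsilon f_1)\right]+O(\epsilon^2L^c), \tag{14}$$

$$f_1=-\left[\mathbf d\cdot\nabla+\tfrac12(\nabla\cdot\mathbf d)+i\mathsf M+iw\left(\psi_2-\tfrac12\mathbf d\cdot\nabla\psi_1\right)\right]f, \tag{15}$$

where $c$ is a fixed exponent. The error is *uniform in the position of the observer*, and no expansion in $w$ has been made.

The term $\mathsf M$ contains the Skrotskii rotation of the polarization, and $\psi_2$ is the second-order delay. For the static lens above, $\mathbf d=-\int(n_1\hat{\mathbf z}+t'\nabla_\perp n_1)dt'$. It describes the retardation of the envelope and its sideways displacement in a lens of finite thickness.

At leading order the free propagator can be replaced by Fresnel's. For $t>0$ and $\mathbf x=(\mathbf b,z)$ we obtain

$$A_\mu=e^{ik(z-t)}\frac{k}{2\pi it}\int d^2b'\,\exp\left[\frac{ik|\mathbf b-\mathbf b'|^2}{2t}-iw\psi_1(\mathbf b',z-t)\right]f_\mu(\mathbf b',z-t)+O(\epsilon L^c). \tag{16}$$

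In a Newtonian potential $U$ we have $w\psi_1=2k\int U\,dz$. Equation (16) is then the diffraction integral of [3], with a smooth aperture of arbitrary fixed size. The thin lens and the constancy of the polarization now follow from (1), with a pointwise error bound.

## 5. Conclusions

A weak gravitational field acts on massless and massive spin-1 waves through a phase operator at every order in its strength. Each phase grows only linearly with the energy, and its symbol is built from integrals along straight lines. The error (8) is sharp in $k$ and $\epsilon$, and it remains small far outside the range $k\epsilon\ll1$ of the Born series. For an isolated lens the same phases justify the diffraction integral and give its first correction (15).

The proofs of (8) and (12) use only the decay of the coefficients in (3) and the fact that its principal part is real and scalar. They apply equally to the Klein–Gordon equation and to tensor wave equations of the same form.

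There are limitations. The expansion is asymptotic, and we have not evaluated its constants. The field must be smooth and weak everywhere, which excludes the point masses and horizons considered in [5–9]. For a permanent lens the result is proved for localized packets and for times up to a fixed multiple of the focal length.

## Appendix A

In the estimates we use the variable $\phi=EA$ and represent an operator $X$ by $EXE^{-1}$. Then $\|A\|_s=|\phi|_s\equiv\|\Lambda^s\phi\|_{L^2}$, and $\mathcal H^s$ denotes the corresponding space. All bounds are uniform in $t$, $m$ and small $\epsilon$.

For $\lambda\ge1$, let $S^j_\lambda$ consist of the matrix symbols with

$$|\partial_{\mathbf x}^\alpha\partial_{\mathbf p}^\beta q|\le C_{\alpha\beta}\,\lambda^{-|\alpha|}\Lambda^{j-|\beta|}.$$

An operator is *smoothing* if it is bounded from $\mathcal H^{-l}$ to $\mathcal H^l$ for every $l$. Let $\Psi^j_\lambda$ be the class of sums of a Weyl operator $\mathrm{Op}(q)$, $q\in S^j_\lambda$, and a smoothing operator. The notation $X\in\eta\Psi^j_\lambda$ means that the seminorms of $X/\eta$ are bounded.

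We use three standard facts [15, Chapter XVIII].

1. An operator in $\Psi^j_\lambda$ is bounded from $\mathcal H^{s+j}$ to $\mathcal H^s$.
2. The symbol of $\mathrm{Op}(q)\mathrm{Op}(q')$ is given by the Moyal series. The remainder after $l$ terms lies in $\lambda^{-l}S_\lambda^{j+j'-l}$.
3. Symbols whose orders decrease to $-\infty$ have an asymptotic sum, which can be formed uniformly in parameters.

The constants do not depend on $\lambda$ or $m$, because the metrics $d\mathbf x^2/\lambda^2+d\mathbf p^2/\Lambda^2$ are uniformly slowly varying and temperate.

*Construction of $\Omega_\pm$.* Put $\lambda=\langle t\rangle$. In (3),

$$\mathcal B=b^j\mathbf p_j+b,\qquad \mathcal C=c^{jl}\mathbf p_j\mathbf p_l+c'm^2+c^j\mathbf p_j+c,$$

where $b^j$, $c^{jl}$ and $c'$ are real scalars. Each coefficient is $\epsilon$ times a function obeying (2), and $c$ has an extra factor $\rho^{-2}$.

With the step $\theta$ of (11), the symbols $\theta(E)E^{\pm1}$ lie in $S_\lambda^{\pm1}$ and $1-\theta(E)$ is smoothing. The only delicate term at low energy is $cE^{-1}(1-\theta(E))$. Since $|\partial^\alpha c|\le C\epsilon\lambda^{-1}|\mathbf x|^{-1}$, it is smoothing and of size $\epsilon\lambda^{-1}$ by Hardy's inequality $\||\mathbf x|^{-1}u\|_{L^2}\le2\|Eu\|_{L^2}$. Hence $E\in\Psi^1_\lambda$ and $\mathcal B,\ \mathcal CE^{-1}\in\epsilon\lambda^{-1}\Psi^1_\lambda$. Throughout this construction the bounds survive differentiation in $t$ and, once the factor $\epsilon$ is removed, in $\epsilon$.

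Write $\Omega_\pm=\pm(1+K_\pm)E$ for the operators in (4). Then

$$Z_\pm\equiv W_\pm E^{-1}=\mathcal CE^{-1}\pm\mathcal B(1+K_\pm)-K_\pm E-EK_\pm-K_\pm EK_\pm\mp i\dot K_\pm . \tag{A.1}$$

We start with the real scalar symbol $\theta(E)(\pm\omega_\pm/E-1)\in\epsilon\lambda^{-1}S^0_\lambda$ for $K_\pm$. The dispersion relation cancels the part of (A.1) of order one, so $Z_\pm\in\epsilon\lambda^{-1}\Psi^0_\lambda$.

Suppose that $Z_\pm\in\epsilon\lambda^{-1}\Psi_\lambda^{-j}$, $j\ge0$, has symbol $z_\pm$. Adding $q\in\epsilon\lambda^{-1}S_\lambda^{-j-1}$ to the symbol of $K_\pm$ changes $z_\pm$ by $-(\omega_+-\omega_-)q$, up to terms of order $-j-1$. For small $\epsilon$ we have $\omega_+-\omega_-\ge E$. The choice $q=\theta(E)z_\pm/(\omega_+-\omega_-)$ therefore lowers the order of $Z_\pm$ by one.

An asymptotic sum gives $K_\pm\in\epsilon\lambda^{-1}\Psi^0_\lambda$, with $Z_\pm$ smoothing and of size $\epsilon\lambda^{-1}$. Only $\gamma_{\mu\nu}$ and its derivatives at the time $t$ enter $K_\pm(t)$.

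For small $\epsilon$ the operator $2+K_++K_-$ is invertible on $L^2$ and, being elliptic, on all $\mathcal H^s$ with $s\ge0$. Thus (4) can be solved for $\phi_\pm=EA_\pm$, and (5) becomes

$$i\partial_t\phi_\pm=\pm E(1+K_\pm)\phi_\pm\pm(2+K_++K_-)^{-1}(Z_+\phi_++Z_-\phi_-). \tag{A.2}$$

Let $\mathfrak g_\lambda$ be the class of operators

$$\mathrm{diag}\big(\mathrm{Op}(q_++r_+),\ \mathrm{Op}(q_-+r_-)\big)+\text{smoothing},$$

with $q_\pm\in S^1_\lambda$ *real and scalar* and $r_\pm\in S^0_\lambda$. We have shown that $V\in\epsilon\lambda^{-1}\mathfrak g_\lambda$.

*Conjugation with the free motion.* We need Egorov's theorem uniformly for times $|\sigma|\le\lambda$. Put $E'=\theta(E)E$ and $\mathbf v=\partial_{\mathbf p}E'$. The difference $e^{iE\sigma}-e^{iE'\sigma}$ is a bounded multiplier supported in $E\le1$. It is uniformly smoothing, so we may use $E'$.

The map $\Phi_\sigma q=q(\mathbf x+\sigma\mathbf v,\mathbf p)$ is bounded on $S^j_\lambda$. Indeed, each factor $\sigma$ produced by a $\mathbf p$-derivative comes with an $\mathbf x$-derivative of $q$, and so with a factor $\lambda^{-1}$. The Moyal series gives

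$$i[E',\mathrm{Op}(q)]=\mathrm{Op}(\mathbf v\cdot\nabla q+\mathcal Rq),\qquad \mathcal R:S^j_\lambda\to\lambda^{-3}S_\lambda^{j-2}.$$

Define

$$q_0(\sigma)=\Phi_\sigma q,\qquad q_l(\sigma)=\int_0^\sigma\Phi_{\sigma-\sigma'}\mathcal Rq_{l-1}(\sigma')\,d\sigma'\in S_\lambda^{j-2l}.$$

Then $Q_l=\mathrm{Op}(q_0+\dots+q_l)$ satisfies $\partial_\sigma Q_l=i[E',Q_l]-\mathrm{Op}(\mathcal Rq_l)$, whence

$$e^{iE'\sigma}\mathrm{Op}(q)e^{-iE'\sigma}-Q_l=\int_0^\sigma e^{iE'(\sigma-\sigma')}\,\mathrm{Op}(\mathcal Rq_l(\sigma'))\,e^{-iE'(\sigma-\sigma')}d\sigma'.$$

The exponentials are isometries of every $\mathcal H^s$. The right side is therefore uniformly bounded from $\mathcal H^{s+j-2l-2}$ to $\mathcal H^s$. Summing the $q_l$ asymptotically, we find

$$e^{iE\sigma}\mathrm{Op}(q)e^{-iE\sigma}-\mathrm{Op}(\Phi_\sigma q)\in\Psi_\lambda^{j-2}. \tag{A.3}$$

Apply this with $\sigma=\pm t$ to the two blocks of $V$, of its Taylor coefficients and of its Taylor remainder. Smoothing terms keep their norms under the conjugation. With $\mathfrak g=\mathfrak g_1\supset\mathfrak g_\lambda$, we conclude that

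$$H\in\frac{\epsilon}{\langle t\rangle}\mathfrak g,\qquad H_n\in\frac1{\langle t\rangle}\mathfrak g,\qquad H-\sum_{n=1}^N\epsilon^nH_n\in\frac{\epsilon^{N+1}}{\langle t\rangle}\mathfrak g, \tag{A.4}$$

with continuous dependence on $t$.

## Appendix B

*Proof of (8).* The class $\mathfrak g$ has two properties.

First, it is closed under $X,Y\mapsto i[X,Y]$, with bilinear bounds on the seminorms. Two real scalar symbols of order one give their Poisson bracket, which is again real, scalar and of order one, plus lower terms. A scalar symbol of order one and a matrix symbol of order zero have a commutator of order zero. Products with a smoothing operator are smoothing.

Second, if $X\in\mathfrak g$, the anti-Hermitian part of $\Lambda^sX\Lambda^{-s}$ has order zero. Its norm is bounded by a seminorm $\nu_s(X)$. Thus $i\partial_\sigma u=X(\sigma)u$ is a symmetric hyperbolic system. It is well posed in $\mathcal H^s$ [15, Section 23.1], and differentiation of $|u|_s^2$ gives

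$$|u(\sigma)|_s\le\exp\left(\Big|\int_{\sigma_0}^\sigma\nu_s(X)\,d\sigma'\Big|\right)|u(\sigma_0)|_s . \tag{B.1}$$

Since $\int_{-T}^T\langle t\rangle^{-1}dt\le CL$, induction on (6), using (A.4) and the first property, yields

$$\dot\xi_n\in L^{n-1}\langle t\rangle^{-1}\mathfrak g,\qquad \xi_n\in L^n\mathfrak g . \tag{B.2}$$

For $\epsilon L\le1$, (B.1) now bounds on each $\mathcal H^s$ both the propagator of $H$ and the operators $e^{-i\sigma\xi}$, $|\sigma|\le1$.

Put $\mathcal DX=-i[\xi,X]$. By Duhamel's formula $i\partial_te^{-i\xi}=\tilde He^{-i\xi}$ on smooth data, where

$$\begin{aligned}\tilde H&=\int_0^1e^{-i\sigma\xi}\,\dot\xi\,e^{i\sigma\xi}d\sigma\\&=\sum_{j=0}^{N-1}\frac{\mathcal D^j\dot\xi}{(j+1)!}+\frac1{N!}\int_0^1(1-\sigma)^Ne^{-i\sigma\xi}(\mathcal D^N\dot\xi)e^{i\sigma\xi}d\sigma .\end{aligned} \tag{B.3}$$

The second line is Taylor's formula in $\sigma$, with exact remainder.

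By (6), the terms of degree $n\le N$ in $\epsilon$ in the finite sum add up to $\sum\epsilon^nH_n$. The remaining terms, and those of $\mathcal D^N\dot\xi$, are finitely many nested commutators of degrees $n\ge N+1$. By (B.2) they lie in $\epsilon^nL^{n-1}\langle t\rangle^{-1}\mathfrak g$, and so have order one. Together with (A.4), this gives

$$|(H-\tilde H)u|_s\le C\epsilon^{N+1}L^N\langle t\rangle^{-1}|u|_{s+1}. \tag{B.4}$$

The exact field $u=e^{i\mathsf Et}E\mathsf A$ obeys $i\dot u=Hu$ and $u(t_0)=u_0\equiv E\mathsf a(0)$. The difference $v=u-e^{-i\xi}u_0$ vanishes at $t_0$ and satisfies

$$i\dot v=Hv+(H-\tilde H)e^{-i\xi}u_0 .$$

Duhamel's formula with (B.1) and (B.4) gives $|v(t)|_s\le C(\epsilon L)^{N+1}|u_0|_{s+1}$. This is (8) for smooth data, and the general case follows by density.

*Derivation of (9) and (10).* We return to operators acting on $A$, and write $\Omega_+=E+\epsilon\Omega_1+\dots$. At first order, modulo smoothing terms, the vanishing of $W_+$ requires

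$$E\Omega_1+\Omega_1E+i\dot\Omega_1=\mathcal B_1E+\mathcal C_1 .$$

The right side is the first-order part of (1) with $\partial_\alpha$ replaced by $-ip_\alpha$. With momenta ordered to the right, and up to order zero, its symbol is

$$\gamma^{\alpha\beta}p_\alpha p_\beta+ip_\beta\left(\partial_\alpha\gamma^{\alpha\beta}-\tfrac12\partial^\beta\gamma_\alpha^\alpha\right)+2i\Gamma^\sigma_{\mu\nu}p^\nu .$$

Put $d/dt=E^{-1}p^\alpha\partial_\alpha$. The passage to Weyl ordering adds

$$\tfrac i2\,\partial_{\mathbf x}\cdot\partial_{\mathbf p}\left(\gamma^{\alpha\beta}p_\alpha p_\beta\right)=ip_\beta\left(\frac{d\gamma^{0\beta}}{dt}-\partial_\alpha\gamma^{\alpha\beta}\right).$$

To the same accuracy, the Weyl symbol of the left side is $2E\Omega_1+i\partial_0\omega_1$. Hence, up to order $-1$,

$$\Omega_1=\omega_1+\frac iE\Gamma^\sigma_{\mu\nu}p^\nu+\frac i{2E}\left[\frac d{dt}\left(\gamma^{0\alpha}p_\alpha-\tfrac12E\gamma^\alpha_\alpha\right)-\partial_0\omega_1\right].$$

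By (A.3) the symbol of $H_1$ is this expression evaluated on the line $y(t)$, again up to order $-1$. Integration gives (9). Equation (10) is the leading symbol of the integral of $\dot\xi_2=H_2+\frac i2[\xi_1,H_1]$.

## Appendix C

*Proof of (12).* Normalize $\|a\|_0=1$, put $\mathbf n=\mathbf p/k$ and define

$$\mathcal K=\{|\mathbf x|\le R_0,\ \tfrac12\le|\mathbf n|\le2\},\qquad \mathcal K'=\{|\mathbf x|\le R_0+1,\ \tfrac14\le|\mathbf n|\le4\}.$$

By a packet we mean a family of waves, indexed by $k$, such that

$$\big[1-\mathrm{Op}\,\chi(\mathbf x,\mathbf p/k)\big]Ea(0)=O(k^{-\infty})$$

in every $\mathcal H^s$, for each $\chi\in C_c^\infty$ equal to one near $\mathcal K$. Here $O(k^{-\infty})$ means $O(k^{-l})$ for all $l$. It follows that $\|a\|_s$ is of order $k^s$. The constant in (12) depends on these bounds, on $\tau$ and on the bound for $m/k$.

On $\mathcal K'$ the speed $|\mathbf v|$ is at least some $v_0\in(0,1]$. Take $\delta=v_0/(2R_0+6)$ in (11). On the support of $\tilde\gamma$ we have $\langle\mathbf x\rangle\ge\delta\langle t\rangle/2$, so $\tilde\gamma$ satisfies the hypothesis of Section 2. It differs from $\gamma$ only in $I=\{\langle\mathbf x\rangle\le\delta\langle t\rangle\}$, where $1\le\delta\langle t\rangle$. For $(t,\mathbf x)\in I$ and $(\mathbf x',\mathbf n)\in\mathcal K'$,

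$$|\mathbf x-\mathbf x'-\mathbf vt|\ge v_0(\langle t\rangle-1)-(R_0+1)-\delta\langle t\rangle\ge\tfrac12v_0\langle t\rangle . \tag{C.1}$$

Let $\tilde A$ be the exact solution for $\tilde\gamma$ with the same data as $A$. It obeys (8), so it is enough to prove $\|A-\tilde A\|_s=O(k^{-\infty})$.

We first localize $u=e^{i\mathsf Et}E\tilde{\mathsf A}$. Choose $\chi$ as above, supported in the interior of $\mathcal K'$. Since the leading symbol of the upper block of $H$ is scalar, the construction in Egorov's theorem [16, Chapter 11] applies with semiclassical parameter $1/k$. At each order one solves a linear transport equation along the Hamiltonian flow of that symbol. This produces a matrix symbol $\chi_t$, equal to $\chi$ at $t_0$ and supported in the image of $\mathrm{supp}\,\chi$, such that $B=\mathrm{diag}(\mathrm{Op}\,\chi_t,0)$ satisfies

$$i\dot B-[H,B]=O(\epsilon\langle t\rangle^{-1}k^{-\infty}).$$

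By (A.4) the flow runs for an effective time $\int\epsilon\langle t\rangle^{-1}dt=O(\epsilon L)$. The estimates are thus uniform, and for small $\epsilon$ the support stays in a fixed compact subset of the interior of $\mathcal K'$. The function $(1-B)u$ solves the evolution equation with data and source $O(k^{-\infty})$. By (B.1) it is itself $O(k^{-\infty})$.

By (A.3), $e^{iEt}K_+e^{-iEt}$ is uniformly pseudodifferential and preserves this localization. Hence $E\tilde A$ and $i\partial_t\tilde A$ both have the form

$$e^{-iEt}\chi_1(\mathbf p/k)\chi_2(\mathbf x)\phi'+O(k^{-\infty}),$$

with $|\phi'|_0\le C$ and $\chi_1\chi_2$ supported in $\mathcal K'$. The kernel of the first term is an integral over $\mathbf n$ whose phase has gradient $k(\mathbf x-\mathbf x'-\mathbf vt)$ and higher derivatives $O(k\langle t\rangle)$. By (C.1) and integration by parts, the kernel and its $\mathbf x$-derivatives are $O((k\langle t\rangle)^{-\infty})$ on $I$. The same holds with an additional factor $E^{-1}$. The sections of $I$ have volume $O(\langle t\rangle^3)$, so

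$$J\equiv(\mathcal B-\tilde{\mathcal B})\,i\partial_t\tilde A+(\mathcal C-\tilde{\mathcal C})\tilde A\quad\text{obeys}\quad|J|_s=O(\epsilon k^{-\infty}).$$

The difference $A-\tilde A$ has zero data and solves (3) for the true metric, with $J$ added on the right. The construction of $\Omega_\pm$ in Appendix A applies to the true metric with $\lambda=1$. It gives (A.2) with $V\in\epsilon\mathfrak g$ and the source $\pm(2+K_++K_-)^{-1}J$. As $\mathsf E$ is Hermitian and commutes with $\Lambda$, the growth rate in (B.1) is $O(\epsilon)$. Therefore

$$\|A-\tilde A\|_s\le\epsilon T\,e^{C\epsilon T}\,O(k^{-\infty}),$$

which proves (12).

*Proof of (14)–(16).* In three dimensions the Cauchy–Schwarz inequality in momentum space gives $\sup|A|\le C\|A\|_1$. For $a(0)=e^{ikz}f$ we have $\|a\|_1=O(k^2)$. Equation (12) with $s=1$ and $N=4$ then bounds $\sup|A-A^{(4)}|$ by $O(\epsilon^2L^5)$. It remains to evaluate $e^{-i\xi}e^{ikz}f$.

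Let $h$ be smooth and supported in $|\mathbf x|\le R_0$. Smoothing operators send $e^{ikz}h$ to $O(k^{-\infty})$. An operator of order one, whose symbol with momenta on the right is $q$, sends it to

$$e^{ikz}\sum_{|\beta|<l}\frac1{\beta!}\,\partial_{\mathbf p}^\beta q(\mathbf x,k\hat{\mathbf z})\,(-i\nabla)^\beta h ,$$

with a remainder $O(k^{3-l})$ in $\|\cdot\|_1$, controlled by finitely many seminorms of $q$ and $h$. This follows from Taylor's formula in $\mathbf p$. Using (9), (10), (B.2) and $k=w/\epsilon$, we obtain, up to any prescribed power of $\epsilon$,

$$\xi\,e^{ikz}h=e^{ikz}(w\psi_1+\epsilon Y+\epsilon^2Y')h,\qquad Y=-i\left(\mathbf d\cdot\nabla+\tfrac12(\nabla\cdot\mathbf d)\right)+\mathsf M+w\psi_2 .$$

Here $Y'$ is a differential operator whose coefficients and their derivatives are $O(L^4)$.

We solve $i\partial_\sigma u=\xi u$ for $0\le\sigma\le1$ with the ansatz $u=e^{ikz-i\sigma w\psi_1}\sum_{j=0}^3\epsilon^jf_j(\sigma)$, where $f_0=f$ and

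$$i\partial_\sigma f_j=e^{i\sigma w\psi_1}(Y+\epsilon Y')e^{-i\sigma w\psi_1}f_{j-1},\qquad f_j(0)=0\quad(j\ge1).$$

Each $f_j$ is supported in $|\mathbf x|\le R_0$, and its derivatives are bounded by powers of $L$. The residual is $O(\epsilon^4k^2L^c)=O(\epsilon^2L^c)$ in $\|\cdot\|_1$. By (B.1), so is the error at $\sigma=1$.

Since $\sup|e^{-iEt}e^{ikz}h|\le C\|\hat h\|_{L^1}$, the terms with $j\ge2$ and the term $Y'$ contribute $O(\epsilon^2L^c)$ pointwise. Finally,

$$e^{i\sigma w\psi_1}Ye^{-i\sigma w\psi_1}=Y-\sigma w\,\mathbf d\cdot\nabla\psi_1 ,$$

and integration over $\sigma$ gives (14) and (15).

To obtain (16), drop $\epsilon f_1$ and use the inequality

$$\left|\,|k\hat{\mathbf z}+\mathbf q|-k-q_z-\frac{\mathbf q_\perp^2}{2k}\right|\le\frac{C|\mathbf q|^3}{k^2},$$

which holds for all $\mathbf q$. With $h=e^{-iw\psi_1}f$, replacing $e^{-iEt}$ by the Fresnel propagator changes the field by at most $Ctk^{-2}\int|\mathbf q|^3|\hat h|\,d^3q=O(\epsilon L^c)$.
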